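\documentclass[preprintnumbers,amsmath,amssymb,preprint]{revtex4}

\begin{document}
\title{Cloudy Kerr black holes: the entire mass spectrum with a uniform error bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A spinning black hole can support stationary clouds of a massive
scalar field that rotate in step with its horizon. Each of the known
large-mass formulas for their spectrum covers only a corner of the
parameter space, and none has a proved error bound. We show that the
mass $\mu_{nlm}$ of {\it every} cloud of {\it every} rotating
subextremal Kerr black hole satisfies
$-\frac{11}{8}<(r_+^4/r_-^2)(\mu_{nlm}^2-\hat\mu_{nlm}^2)<\frac{13}{6}$.
Here $r_\pm$ are the horizon radii, and $\hat\mu_{nlm}$ is the rest
mass of a particle on a bound geodesic with energy
$m\Omega_{\text{H}}$, angular momentum $m$, radial action
$n+\frac12$ and polar action $l-m+\frac12$. The relative error is
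thus smaller than $13/(3m^2)$ for all overtones, all multipoles and
all black-hole temperatures, and the order $m^{-2}$ cannot be
improved. The proof needs no large parameter: the Liouville maps onto
the harmonic oscillator turn out to be univalent, so that the
Kraus--Nehari theorem bounds their Schwarzian derivatives. At small
dimensionless temperature $\tau$ and large $l=m$, the whole tower of
clouds follows the law
$(\mu/m\Omega_{\text{H}})^2\simeq\max\{1,\,3-[\pi(2n+1)/m\ln\tau]^2\}$.
We also determine the limiting positions of the peaks of the clouds.
\end{abstract}
\maketitle

\section{Introduction}

A horizon absorbs whatever reaches it, so a field placed outside a
black hole is expected either to fall in or to disperse. This
expectation underlies the no-hair conjecture \cite{RW}, and it is a
theorem for static massive scalar fields \cite{Bek}. Rotation offers
a way out. A mode with frequency $\omega$, azimuthal index $m\geq1$
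and mass $\mu$ loses nothing to the horizon or to infinity if
\begin{equation}\label{sync}
\omega=m\Omega_{\text{H}}<\mu\ ,
\end{equation}
where $\Omega_{\text{H}}$ is the angular velocity of the horizon.
Such bound states, known as scalar clouds, exist for a discrete set
of field masses \cite{Hod12,SR,Ben}. They lie at the onset of the
superradiant instability, and hairy black holes branch off from them
\cite{HR}.

Hod \cite{Hod15} studied the large-mass limit of the clouds of
near-extremal Kerr black holes. He argued that
$1<\mu/m\Omega_{\text{H}}<\sqrt2$, and he derived spectra near the
two ends of this interval by matched asymptotic expansions. Near the
upper end he found
\begin{equation}\label{old}
\mu\simeq\sqrt2\,m\Omega_{\text{H}}
\Big[1-\frac{\pi({\cal R}+j)}{m|\ln\tau|}\Big]\ ,\qquad j=0,1,2,\dots\ ,
\end{equation}
for $l=m\gg1$ and $\tau\ll m^{-2}$. Here $l$ is the spheroidal index,
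$\tau$ is the dimensionless black-hole temperature, and
$0\leq{\cal R}<1$.

Hod later obtained a spin-dependent upper bound on
$\mu/m\Omega_{\text{H}}$ \cite{Hod16}, which tends to $\sqrt3$ at
extremality. He also derived a WKB formula for the lowest states at
fixed spin \cite{Hod17}, which approaches this bound as $m\to\infty$.
The numerical results of Richartz, Rosa and Berti \cite{RRB} show the
same trend. The value $\sqrt2$ is therefore not the top of the
spectrum. Chen \cite{Chen} has recently determined exactly which
ratios $\mu/m\Omega_{\text{H}}\geq\sqrt2$ occur for given $(l,m)$,
and has counted the spins at which they occur. These works do not
provide a formula for the masses that holds throughout the spectrum,
with an error that is controlled in the overtone number and in the
temperature.

Our aim is to provide one. The natural candidate is the
Bohr--Sommerfeld quantization of bound geodesics. As an
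approximation, the WKB treatment of massive fields around black holes
has a long history \cite{ZE,GB,KSZ}. Rigorous treatments of the
quantization rule \cite{Olv,Yaf,DMY} control its error through the
shape of the potential well. The difficulty here is that the well
degenerates: it develops an infinitely long throat as $\tau\to0$, and
it stretches to infinity for high overtones. We shall overcome this
with a theorem on univalent functions, which is insensitive to the
shape of the well. The outcome is the explicit two-sided estimate
(\ref{main}), valid for all clouds. To our knowledge it is the first
estimate of this kind.

The field equations are set up in Sec. II. Section III labels the
clouds and finds the range of masses that each one covers. In Sec. IV
we prove radial and angular resonance conditions in the form of exact
inequalities. In Sec. V we deduce the main estimate, evaluate it in
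two limits, and show that the order of its error is optimal. The
sizes of the clouds are found in Sec. VI, and Sec. VII collects the
results.

\section{Description of the system}

We consider a test field, $(\nabla^\nu\nabla_\nu-\mu^2)\Psi=0$,
outside a Kerr black hole of mass $M$ and spin parameter $0<a<M$. The
horizon radii are $r_\pm=M\pm\sqrt{M^2-a^2}$. We put $G=c=\hbar=1$
and {\it measure lengths in units of $r_+$}. With
\begin{equation}
\gamma\equiv r_-/r_+\in(0,1)\ ,\qquad \tau\equiv1-\gamma\ ,\qquad
\epsilon\equiv\sqrt{\mu^2-\omega^2}>0\ ,
\end{equation}
one has $a^2=\gamma$, $\Omega_{\text{H}}=\sqrt\gamma/(1+\gamma)$ and
$\Delta\equiv r^2-2Mr+a^2=(r-1)(r-\gamma)$.

In Boyer--Lindquist coordinates, the ansatz
$\Psi=e^{-i\omega t+im\phi}S(\theta)R(r)$ separates the field
equation into \cite{Brill}
\begin{equation}\label{ang}
\frac{1}{\sin\theta}\frac{d}{d\theta}\Big(\sin\theta\frac{dS}{d\theta}\Big)+\Theta S=0\ ,
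\qquad \Theta=Q-\gamma\epsilon^2\cos^2\theta-m^2\cot^2\theta\ ,
\end{equation}
and
\begin{equation}\label{rad}
\frac{d}{dr}\Big(\Delta\frac{dR}{dr}\Big)+UR=0\ ,\qquad
U=\frac{[(r^2+a^2)\omega-ma]^2}{\Delta}-(m-a\omega)^2-\mu^2r^2-Q\ .
\end{equation}
The separation constant is related to the constant $K$ of
\cite{Hod15} by $Q=K+\gamma\epsilon^2-m^2$. At the frequency
(\ref{sync}) the radial potential becomes
\begin{equation}\label{U}
U=m^2f(r)-\epsilon^2r^2-Q\ ,\qquad
f=\frac{r(\gamma r-1)}{(1+\gamma)(r-\gamma)}
=\frac{\gamma r}{1+\gamma}-\tau-\frac{\gamma\tau}{r-\gamma}\ .
\end{equation}
A {\it cloud} is a nonzero solution for which $S$ is regular at the
poles, and $R$ is regular at $r=1$ and decays at infinity. It carries
the labels $(n,l,m)$ if $R$ has $n$ nodes and $S$ has $k\equiv l-m$
nodes.

The same potentials govern geodesic motion \cite{Car}. A particle
with rest mass $\mu$, energy $\omega$, angular momentum $m$ and
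Carter constant $Q$ has $p_r^2=U/\Delta$ and $p_\theta^2=\Theta$.
Writing $[X]_+=\max\{X,0\}$, its actions are the complete elliptic
integrals
\begin{equation}\label{actions}
J_r(\epsilon,Q)=\frac1\pi\int_1^\infty\sqrt{\frac{[U]_+}{\Delta}}\,dr\ ,\qquad
J_\theta(\epsilon,Q)=\frac1\pi\int_0^\pi\sqrt{[\Theta]_+}\,d\theta\ .
\end{equation}

We shall use the following standard facts of Sturm--Liouville theory
\cite{SL}. The boundary conditions above select the principal (that
is, the smaller) solution at each endpoint. The eigenvalues are
therefore given by the min--max principle over smooth trial functions
of compact support. They are simple, and the $j$th eigenfunction,
counting from zero, has $j$ nodes. For a potential $V$ on an open
interval $I$, let $N[V]$ be the largest dimension of a space of such
trial functions on which $\int_I(\chi'^2-V\chi^2)$ is negative
definite. Then $N[V]$ does not decrease when $V$ increases. It equals
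the number of zeros in $I$ of the solution of $\chi''+V\chi=0$ that
is principal at the left endpoint.

\section{The allowed field masses of the stationary scalar clouds}

In this section we label the clouds and find the range of the ratio
$\mu/m\Omega_{\text{H}}$ for each of them. Define
\begin{equation}\label{r0}
r_0=\frac{1+\sqrt{1-\gamma^2}}{\gamma}\ ,\qquad
\epsilon_0^2=\frac{m^2}{(1+\gamma)r_0^2}<\frac{\gamma^2m^2}{2}\ ,
\end{equation}
where the inequality follows from $\gamma+\sqrt{1-\gamma^2}>1$. Since
$\gamma(r_0^2+1)=2r_0$,
\begin{equation}\label{square}
m^2f=\epsilon_0^2\Big[r^2-\frac{r(r-r_0)^2}{r-\gamma}\Big]\ .
\end{equation}
Equations (\ref{U}), (\ref{r0}) and (\ref{square}) give
\begin{equation}\label{fb}
f\leq0\ \ \text{for}\ \ 1\leq r\leq1/\gamma\ ,\qquad
f<\tfrac12\gamma^2r^2\ \ \text{for}\ \ r\geq1\ .
\end{equation}

The eigenvalues $Q_{lm}(\epsilon)$ of (\ref{ang}) are continuous and
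increasing in $\epsilon$, and
\begin{equation}\label{Qlow}
Q_{lm}(\epsilon)\geq l(l+1)-m^2\geq1\ .
\end{equation}
The radial operator $-\partial_r\Delta\partial_r+\epsilon^2r^2-m^2f$
has a confining potential. We denote its eigenvalues by
$-\Lambda_0<-\Lambda_1<\dots$. Each $\Lambda_n(\epsilon)$ is
continuous and strictly decreasing, and $\Lambda_n(\epsilon_0)\leq0$
by (\ref{square}). Moreover, $\Lambda_n\to+\infty$ as $\epsilon\to0$,
as is seen from trial functions $\varphi(\epsilon r)$ with $\varphi$
supported in $(1,2)$. The condition for a cloud,
\begin{equation}\label{cond}
Q_{lm}(\epsilon)=\Lambda_n(\epsilon)\ ,
\end{equation}
thus has exactly one root for each $(n,l,m)$, and this root lies in
$(0,\epsilon_0)$. (For the variational construction of clouds, see
\cite{SR}.) We call the corresponding mass $\mu_{nlm}$. It obeys
\begin{equation}\label{hodbound}
1<Y\equiv\Big(\frac{\mu_{nlm}}{m\Omega_{\text{H}}}\Big)^2
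<1+\frac{1+\gamma}{\gamma r_0^2}<3\ ,
\end{equation}
which is the bound of \cite{Hod16}.

We next show that {\it $Y$ increases strictly with the spin for every
$(n,l,m)$}. Put $\beta=Y-1$, so that
$\epsilon^2=\beta m^2\gamma/(1+\gamma)^2$, and let
$G(\gamma,\beta)=\frac{1+\gamma}{\gamma}(Q_{lm}-\Lambda_n)$. This is
the sum of the $n$th and the $k$th min--max values, respectively, of
the forms
\begin{eqnarray}
&&\int_1^\infty\Big\{\frac{1+\gamma}{\gamma}\Delta R'^2
+m^2\Big[\beta\,\frac{r^2-1}{1+\gamma}-\frac{r(r-1/\gamma)}{r-\gamma}\Big]R^2\Big\}dr\ ,
\label{form1}\\
&&\int_0^\pi\Big\{\frac{1+\gamma}{\gamma}\big(S'^2+m^2\cot^2\theta\,S^2\big)
+m^2\beta\,\frac{1+\gamma\cos^2\theta}{1+\gamma}S^2\Big\}\sin\theta\,d\theta\ .
\label{form2}
\end{eqnarray}
Here $R$ and $S$ have unit norm, and the constant
$m^2\beta/(1+\gamma)$ has been moved from the first form to the
second. Every term is nonincreasing in $\gamma$, and
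\begin{equation}
\frac{\partial}{\partial\gamma}\,\frac{r(r-1/\gamma)}{r-\gamma}
=\frac{r\,[\,r(1+\gamma^{-2})-2/\gamma\,]}{(r-\gamma)^2}\geq\Big(\frac1\gamma-1\Big)^2>0\ .
\end{equation}
Hence $G$ decreases strictly with $\gamma$. It increases strictly
with $\beta$, so its zero $\beta(\gamma)$ is strictly increasing.

By (\ref{hodbound}), $Y\to1$ as $\gamma\to0$. As $\gamma\to1$ the
forms decrease on a fixed set of trial functions, so their min--max
values converge to those at $\gamma=1$. There $f=r/2$, and the
substitution $r=1+e^u$, $R=e^{-u/2}h(u)$ turns the radial operator
into
\begin{equation}
-\frac{d^2}{du^2}+\epsilon^2e^{2u}-2\kappa\epsilon e^u+\epsilon^2+\frac14-\frac{m^2}{2}\ ,
\qquad\kappa\equiv\frac{m^2}{4\epsilon}-\epsilon\ .
\end{equation}
The first three terms form the Morse Hamiltonian \cite{Morse}, whose
min--max values are $-[\kappa-n-\frac12]_+^2$. The limit $G(1,\beta)$
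is again strictly increasing in $\beta$, so the zeros converge as
well. Thus $Y$ rises from $1$ to $1+4\epsilon_*^2/m^2$, where
$\epsilon_*$ is the unique positive root of
\begin{equation}\label{endpoint}
\epsilon^2+Q_{lm}(\epsilon)+\frac14-\frac{m^2}{2}=\Big[\kappa-n-\frac12\Big]_+^2
\qquad(\gamma=1)\ .
\end{equation}
When the right-hand side is positive, this is the extremal resonance
condition of \cite{Hod12}. For $Y\geq2$ the right-hand side vanishes,
and one recovers the threshold found by Chen \cite{Chen}, whose
analysis of the dependence on the spin concerns that range.

\section{Resonance conditions valid for all spins and all modes}

We now prove that the actions (\ref{actions}) of a cloud are
half-integers, up to explicit shifts of the Carter constant.

\subsection{Comparison with the harmonic oscillator}

We treat two cases together:
\begin{equation}\label{cases}
\begin{array}{llll}
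\text{radial:}\ \ &I=(0,\infty)\ ,\ \ &D=z(z+1)\ ,\ \ &u=\ln z\ ;\\
\text{angular:}\ \ &I=(-1,1)\ ,\ \ &D=1-z^2\ ,\ \ &u=\ln[(1+z)/(1-z)]\ .
\end{array}
\end{equation}
Let $H$ be the open upper half-plane, and let ${\cal G}$ be the union
of $H$, its mirror image, and $I$. In both cases $u$ maps ${\cal G}$
conformally onto the strip $|\text{Im}\,u|<\pi$. The variable
$s=\int dz/\sqrt D$ equals $2\,\text{arsinh}\sqrt z$ in the first
case and $\arcsin z$ in the second. It maps $H$ conformally onto a
half-strip contained in the upper half-plane, and it maps $I$ onto
the real side of this half-strip.

Let $q(z)$ be a real rational function whose poles are real and lie
outside $I$. Assume that

(a) $q$ has exactly two zeros $z_1<z_2$ in $I$, both simple, and is
positive between them;

(b) for every $\lambda\geq0$, all zeros of $q+\lambda$ are real.

\noindent Put $J=J[q]\equiv\pi^{-1}\int_I\sqrt{[q]_+}\,ds$, and let
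$\nu(J)$ be the number of integers $j\geq0$ with $j+\frac12<J$. We
shall prove that
\begin{equation}\label{up}
N[q/D]\leq\nu(J)\ .
\end{equation}
If, in addition, $\int\sqrt{|q|}\,ds$ diverges at both ends of $I$,
we shall also prove that
\begin{equation}\label{down}
\nu(J)\leq N\big[q/D+\tfrac38u'^2\big]\ .
\end{equation}
Both inequalities hold trivially, with $J=0$, if $q\leq0$ on $I$.

The proof uses the Liouville map onto the harmonic oscillator, a
device due to Miller and Good \cite{MG}. The essential point is that
this map is univalent (holomorphic and one-to-one) in all of
${\cal G}$.

{\it Step 1: the complex action.} By (b), $q$ takes no value in
$(-\infty,0]$ on $H$. It therefore has a holomorphic square root
there with $\text{Re}\sqrt q>0$. The function
$w(z)=\int_{z_1}^z\sqrt q\,ds$ is holomorphic in $H$ and continuous
on $H\cup I$. Consider the closed half-strip
\begin{equation}
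\Sigma=\{w:\ 0\leq\text{Re}\,w\leq\pi J\ ,\ \ \text{Im}\,w\leq0\}\ .
\end{equation}
On the three parts of $I$, from left to right, $\sqrt q$ has the
boundary values $i\sqrt{|q|}$, $\sqrt{|q|}$ and $-i\sqrt{|q|}$. Thus,
as $z$ runs through $I$, the point $w$ moves up the left side of
$\Sigma$, along its top, and down its right side.

For distinct points $z\in H$ and $\tilde z\in H\cup[z_1,z_2]$ we have
\begin{equation}\label{NW}
\text{Re}\,\frac{w(z)-w(\tilde z)}{s(z)-s(\tilde z)}>0\ ,
\end{equation}
because the quotient is the mean of $\sqrt q$ along a straight
segment in the convex domain $s(H)$. Hence $w$ is one-to-one in $H$.
(This is the Noshiro--Warschawski argument \cite{Duren}.)

Furthermore, $w(H)$ does not meet $\Sigma$. Otherwise we could take
$z\in H$ with $w(z)\in\Sigma$, and $\tilde z\in[z_1,z_2]$ with
$w(\tilde z)=\text{Re}\,w(z)$. The numerator in (\ref{NW}) would then
be $-i$ times a nonnegative number, while the denominator lies in
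$H$. The real part of the quotient would not be positive.

{\it Step 2: the Liouville map.} The same argument, with $s=\xi$,
applies to the oscillator action
$w_0(\xi)=\int_{-\sqrt{2J}}^{\xi}\sqrt{2J-\xi^2}\,d\xi$. It shows
that $w_0$ maps $H$ one-to-one into $\mathbb{C}\setminus\Sigma$. In
addition, $w_0$ maps the real line bijectively onto the boundary of
$\Sigma$, and it tends to infinity with $\xi$. It is therefore a
proper map of $H$ into $\mathbb{C}\setminus\Sigma$, hence onto, and
it is a homeomorphism between the closures.

It follows that $\xi(z)\equiv w_0^{-1}(w(z))$ is a univalent map of
$H$ into $H$, which is continuous, real and strictly increasing on
$I$. By Schwarz reflection, it is univalent in ${\cal G}$. In
particular, $\xi$ is analytic with $\xi'>0$ on all of $I$, including
the turning points, and
\begin{equation}\label{liou}
(2J-\xi^2)\,\xi'^2=q/D\ .
\end{equation}
If $\int\sqrt{|q|}\,ds$ diverges at both ends of $I$, then $\xi(I)$
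is the whole real line.

{\it Step 3: the Schwarzian derivative.} Write
$\{\xi,z\}=\xi'''/\xi'-\frac32(\xi''/\xi')^2$, and recall the chain
rule $\{\xi,z\}=u'^2\{\xi,u\}+\{u,z\}$. The Kraus--Nehari theorem
\cite{KN} states that a function $F$ which is univalent in the unit
disk satisfies $|\{F,\zeta\}|\leq6/(1-|\zeta|^2)^2$.

Fix a real $u_0$. The variable $\zeta=\tanh[(u-u_0)/4]$ maps the
strip $|\text{Im}\,u|<\pi$ onto the unit disk. At $u=u_0$ one has
$\zeta=0$, $d\zeta/du=\frac14$ and $\{\zeta,u\}=-\frac18$, so the
theorem gives $|\{\xi,u\}+\frac18|\leq\frac38$. In both cases
(\ref{cases}), $\{u,z\}=\frac12u'^2$. Therefore
\begin{equation}\label{schw}
0\leq\tfrac12\{\xi,z\}\leq\tfrac38u'^2\qquad\text{on}\ I\ .
\end{equation}
These bounds do not depend on $q$.

{\it Step 4: counting.} For $\chi=\xi'^{-1/2}h(\xi)$ of compact
support, Eq. (\ref{liou}) and an integration by parts give
\begin{equation}
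\int_I\Big[\chi'^2-\Big(\frac qD+\frac12\{\xi,z\}\Big)\chi^2\Big]dz
=\int_{\xi(I)}\Big[\Big(\frac{dh}{d\xi}\Big)^2+(\xi^2-2J)h^2\Big]d\xi\ .
\end{equation}
The oscillator on the whole line has the levels $2j+1$. Hence
$N[q/D+\frac12\{\xi,z\}]\leq\nu(J)$, with equality when $\xi(I)$ is
the whole line. Together with (\ref{schw}), this proves (\ref{up})
and (\ref{down}).

\subsection{The radial condition}

Put $z=(r-1)/\tau$, so that $\Delta=\tau^2D$ and $ds=dr/\sqrt\Delta$.
Then $\psi=\sqrt D\,R$ satisfies
\begin{equation}
\psi''+W\psi=0\ ,\qquad W=\frac UD+\frac{1}{4D^2}\ ,
\end{equation}
and $N[W]$ is the number of indices $j$ with $\Lambda_j>Q$. Let
$\epsilon>0$ and $Q>\frac23$ be arbitrary. The radius $r=1/\gamma$
corresponds to $z=1/\gamma>1$, so (\ref{fb}) gives
\begin{equation}\label{barrier}
U+\tfrac23<0\qquad\text{for}\qquad0\leq z\leq1/\gamma\ .
\end{equation}

We apply the comparison to the two functions
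\begin{equation}
q_{\text{u}}=U+\frac23\ ,\qquad
q_{\text{d}}=U-\frac38-\frac{1}{8z}-\frac{1}{4(z+1)}\ .
\end{equation}
By (\ref{U}), each is a quadratic polynomial with a negative leading
coefficient, plus simple poles with negative residues. The function
$q_{\text{u}}$ has a pole at $z=-1$, and $q_{\text{d}}$ has poles at
$z=-1$ and $z=0$. Each is strictly concave on $I$ and negative near
both ends of $I$. So either $q\leq0$ on $I$, or (a) holds.

In the second case, let $\lambda\geq0$. The function $q+\lambda$
tends to $-\infty$ as $z\to\pm\infty$. It tends to $+\infty$ on the
left of each pole and to $-\infty$ on the right, and it is positive
somewhere in $I$. It thus has one zero to the left of $-1$, two zeros
to the right of the last pole and, for $q_{\text{d}}$, one zero
between the poles. These zeros exhaust the degree of the numerator,
which is three for $q_{\text{u}}$ and four for $q_{\text{d}}$. Hence
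(b) holds.

Now $q_{\text{d}}/D+\frac38u'^2=W$, and
$\int\sqrt{|q_{\text{d}}|}\,ds$ diverges at both ends of $I$. Also
$q_{\text{d}}\geq U-\frac58$ for $z\geq1$, which by (\ref{barrier})
includes all points where $U>0$. Equation (\ref{down}) therefore
gives
\begin{equation}\label{Nlow}
\nu\big(J_r(\epsilon,Q+\tfrac58)\big)\leq N[W]\ .
\end{equation}

The opposite inequality needs one more step, because $W$ exceeds
$q_{\text{u}}/D$ close to the horizon. Let $R$ be the regular
solution, equal to $1$ at $z=0$, and let $\chi=z+O(z^2)$ be the
principal solution of $\chi''+(q_{\text{u}}/D)\chi=0$. By
(\ref{barrier}), on $(0,1]$ the function $R$ is positive and
increasing, and $\chi$ is positive and convex. Thus $R\chi/z$ is
positive and increasing there. The Wronskian of $\psi$ and $\chi$
vanishes at $z=0$, so
\begin{equation}
(\psi'\chi-\psi\chi')\big|_{z=1}
=\int_0^1\Big(\frac23-\frac1{4D}\Big)\sqrt{\frac{z}{z+1}}\ \frac{R\chi}{z}\,dz\ .
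\end{equation}
The first factor changes sign once, from negative to positive.
Replacing $R\chi/z$ by its value at that point can only lower the
integral. The Wronskian is therefore at least a positive multiple of
\begin{equation}
\int_0^1\Big(\frac23-\frac1{4D}\Big)\sqrt{\frac{z}{z+1}}\,dz
=\frac23\Big[\frac{5\sqrt2}{8}-\ln(1+\sqrt2)\Big]>0\ ,
\end{equation}
where we used $5\sqrt2/8>0.883>\ln(1+\sqrt2)$.

Hence $\chi'/\chi<\psi'/\psi$ at $z=1$. For $z\geq1$ we have
$q_{\text{u}}/D>W$, so Sturm's comparison theorem shows that $\chi$
has at least as many zeros as $\psi$. With (\ref{up}) this gives
\begin{equation}\label{Nup}
N[W]\leq N[q_{\text{u}}/D]\leq\nu\big(J_r(\epsilon,Q-\tfrac23)\big)\ .
\end{equation}

For the cloud $(n,l,m)$ we have $Q=\Lambda_n\geq1$, by (\ref{Qlow})
and (\ref{cond}). At this value $N[W]=n$, while $N[W]=n+1$ for
slightly smaller $Q$. Since $J_r$ is continuous, (\ref{Nlow}) and
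(\ref{Nup}) yield the radial resonance condition
\begin{equation}\label{radres}
J_r\big(\epsilon,Q+\tfrac58\big)\ \leq\ n+\tfrac12\ \leq\ J_r\big(\epsilon,Q-\tfrac23\big)\ .
\end{equation}
It holds for every cloud, with no restriction on $n$, $l$, $m$ or
$\tau$.

\subsection{The angular condition}

Put $z=\cos\theta$. Then $\chi=\sqrt D\,S$ satisfies
$\chi''+W_\theta\chi=0$ with $W_\theta=\Theta/D+1/D^2$, and
$N[W_\theta]$ is the number of angular eigenvalues below $Q$. Define
\begin{equation}
q_\sigma=\Theta-\frac\sigma D=Q+m^2-\gamma\epsilon^2z^2-\frac{m^2+\sigma}{1-z^2}\ ,
\end{equation}
so that $W_\theta=q_{-1}/D=q_{1/2}/D+\frac38u'^2$.

Suppose that $m^2+\sigma>0$. Then $q_\sigma$ is strictly concave on
$I$ and tends to $-\infty$ at both ends, where
$\int\sqrt{|q_\sigma|}\,ds$ diverges. If it is positive somewhere in
$I$, then (a) holds. So does (b), because $q_\sigma+\lambda$ has a
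quartic numerator, with two zeros in $I$ and one on each side of $I$.
Applying (\ref{down}) at $Q=Q_{lm}$, and (\ref{up}) just above this
value, we obtain
\begin{equation}\label{angJ}
J[q_{1/2}]\leq k+\tfrac12\leq J[q_{-1}]\qquad\text{at}\qquad Q=Q_{lm}(\epsilon)\ ,
\end{equation}
where the second inequality is asserted for $m\geq2$.

Let $\hat Q_{lm}(\epsilon)$ be the unique solution of
$J_\theta(\epsilon,Q)=k+\frac12$. It is positive, continuous and
increasing in $\epsilon$. With $\rho=1+\sigma/m^2$ and
$Q_\sigma=(Q-\sigma)/\rho$, one has the identity
\begin{equation}
q_\sigma=\rho\,\Theta\big|_{Q\to Q_\sigma}+(\rho-1)\gamma\epsilon^2\cos^2\theta\ .
\end{equation}
It shows that $J[q_{1/2}]\geq J_\theta(\epsilon,Q_{1/2})$ and
$J[q_{-1}]\leq J_\theta(\epsilon,Q_{-1})$. By (\ref{angJ}),
$Q_{1/2}\leq\hat Q_{lm}\leq Q_{-1}$. This is the angular resonance
condition
\begin{equation}\label{angres}
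-\Big(1+\frac{\hat Q_{lm}}{m^2}\Big)\ \leq\ Q_{lm}(\epsilon)-\hat Q_{lm}(\epsilon)
\ \leq\ \frac12\Big(1+\frac{\hat Q_{lm}}{m^2}\Big)\ .
\end{equation}
For $m=1$ the first inequality reads $Q_{lm}\geq-1$, which is true by
(\ref{Qlow}). Hence (\ref{angres}) holds for all $l\geq m\geq1$ and
all $\epsilon>0$.

\section{The mass spectrum of the stationary bound-state resonances}

In this section we convert the two resonance conditions into an
estimate of the field mass, and then evaluate it.

\subsection{The entire spectrum}

Define $\hat\epsilon$, $\hat Q$ and the {\it geodesic mass}
$\hat\mu_{nlm}$ by
\begin{equation}\label{BS}
J_r(\hat\epsilon,\hat Q)=n+\tfrac12\ ,\qquad
J_\theta(\hat\epsilon,\hat Q)=l-m+\tfrac12\ ,\qquad
\hat\mu_{nlm}^2=m^2\Omega_{\text{H}}^2+\hat\epsilon^2\ .
\end{equation}
These equations have exactly one solution, and
$0<\hat\epsilon<\epsilon_0$. Indeed,
$J_r(\epsilon,\hat Q_{lm}(\epsilon))$ is continuous, diverges as
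$\epsilon\to0$, decreases strictly while it is positive, and vanishes
at $\epsilon_0$. By scaling, $\hat\mu_{nlm}/m$ depends only on the
spin and on the two ratios $(n+\frac12)/m$ and $(l-m+\frac12)/m$.

Let $\epsilon$, $Q$ and $U$ refer to the exact cloud, and let
$\hat U=m^2f-\hat\epsilon^2r^2-\hat Q$. Put $y=\gamma r$. By
(\ref{fb}), the functions $\hat U$ and $U+\frac23$ are negative for
$y\leq1$, and
\begin{equation}\label{Qy}
\frac{\hat Q}{m^2}<\frac{y^2}{2}-\frac{\hat U}{m^2}\qquad\text{for all}\ r\geq1\ .
\end{equation}

Suppose first that
$\epsilon^2\geq\hat\epsilon^2+\frac{13}{6}\gamma^2$. Then
(\ref{angres}) gives
$Q\geq Q_{lm}(\hat\epsilon)\geq\hat Q-1-\hat Q/m^2$. For $y\geq1$ it
follows from (\ref{Qy}) that
\begin{equation}
U+\frac23\leq\hat U+\frac53+\frac{\hat Q}{m^2}-\frac{13}{6}y^2
<\Big(1-\frac1{m^2}\Big)\hat U-\frac53(y^2-1)\leq[\hat U]_+\ .
\end{equation}
Hence $J_r(\epsilon,Q-\frac23)<n+\frac12$, which contradicts
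(\ref{radres}).

Suppose next that
$\epsilon^2\leq\hat\epsilon^2-\frac{11}{8}\gamma^2$. Then
$Q\leq Q_{lm}(\hat\epsilon)\leq\hat Q+\frac12+\hat Q/(2m^2)$.
Wherever $\hat U>0$ we have $y>1$ and $\hat Q/m^2<y^2/2$, so that
\begin{equation}
U-\frac58\geq\hat U+\frac{11}{8}y^2-\frac98-\frac14y^2>\hat U\ .
\end{equation}
Hence $J_r(\epsilon,Q+\frac58)>n+\frac12$, which again contradicts
(\ref{radres}).

Restoring $r_+$, we arrive at our main result: {\it for every
$0<a<M$, every $l\geq m\geq1$ and every $n\geq0$,}
\begin{equation}\label{main}
-\frac{11}{8}\,\frac{r_-^2}{r_+^4}\ <\ \mu_{nlm}^2-\hat\mu_{nlm}^2\ <\
\frac{13}{6}\,\frac{r_-^2}{r_+^4}\ .
\end{equation}
Both masses exceed $m\Omega_{\text{H}}$, so (\ref{main}) implies
\begin{equation}\label{rel}
\frac{|\mu_{nlm}-\hat\mu_{nlm}|}{m\Omega_{\text{H}}}
<\frac{13\,\gamma(1+\gamma)^2}{12\,m^2}<\frac{13}{3m^2}\ .
\end{equation}

The very high overtones accumulate at $\mu=m\Omega_{\text{H}}$, and
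their spacing is smaller than the width of the window (\ref{main}).
At fixed spin and large $l$, they are nevertheless resolved
individually by (\ref{radres}). To see this, let $Q>0$ and suppose
that $U$ is positive somewhere in $r>1$. Since $U(0)=-Q<0$, we can
write
\begin{equation}\label{roots}
\Delta U=\epsilon^2(r-1)(r-r_3)(r-r_1)(r_2-r)\ ,\qquad
0<r_3<\gamma<1/\gamma<r_1<r_2\ .
\end{equation}
Evaluating $U$ at $r=1$ gives
$\epsilon^2(r_1-1)(r_2-1)>\tau(Q+m^2/2)$. Using $r-r_3>r-1$, we find
\begin{equation}
\Big|\frac{\partial J_r}{\partial Q}\Big|
=\frac1{2\pi}\int_{r_1}^{r_2}\frac{dr}{\sqrt{\Delta U}}
<\frac{1}{2\epsilon\sqrt{(r_1-1)(r_2-1)}}<\frac{1}{2\sqrt{\tau(Q+m^2/2)}}\ .
\end{equation}
By (\ref{Qlow}), $Q+m^2/2>l^2/2$ whenever $Q\geq Q_{lm}-\frac23$. It
follows from (\ref{radres}) that every cloud obeys
\begin{equation}\label{defect}
\big|J_r(\epsilon,Q_{lm})-n-\tfrac12\big|<\frac{1}{2l\sqrt\tau}\ .
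\end{equation}

\subsection{The heaviest clouds at fixed spin}

Fix $\gamma$, $n$ and $k$, and let $m\to\infty$. Both scaled actions
then tend to zero. By (\ref{square}), the geodesic approaches the
circular equatorial orbit $r=r_0$, where $U$ and $\Theta$ have
nondegenerate maxima. Expanding the actions about these maxima gives
\begin{eqnarray}
\hat Q&=&(2k+1)\sqrt{m^2+\gamma\epsilon_0^2}+O(1)\ ,\nonumber\\
r_0^2(\epsilon_0^2-\hat\epsilon^2)-\hat Q&=&(2n+1)\,\epsilon_0\sqrt{r_0(r_0-1)}+O(1)\ .
\end{eqnarray}
With (\ref{main}), the exact spectrum satisfies
\begin{equation}\label{harm}
\frac{\epsilon^2}{\epsilon_0^2}=1-\frac{\sqrt{1+\gamma}}{m}
\Big[(2n+1)\sqrt{1-\frac1{r_0}}+(2k+1)\sqrt{1+\frac2{r_0}}\,\Big]+O(m^{-2})\ .
\end{equation}
This is the formula derived in \cite{Hod17} by a formal WKB
expansion. It is thus proved as a special case of (\ref{main}). In
particular, the spin-dependent bound in (\ref{hodbound}) is sharp at
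every spin.

\subsection{The near-extremal regime}

Let $L\equiv|\ln\tau|\geq1$. In this subsection all constants implied
by $O(\cdot)$ are absolute. For $Q\geq0$ and
$0<\epsilon^2\leq m^2/2$, put $U_0=m^2/2-\epsilon^2-Q$. We split the
radial action into three parts, according to the value of $x=r-1$.

The region $x<\tau$ does not contribute, by (\ref{fb}).

For $\tau\leq x\leq1$, Eq. (\ref{U}) gives
$|U-U_0|\leq4m^2(x+\tau/x)$. The square roots of $[U]_+$ and
$[U_0]_+$ therefore differ by at most $2m(\sqrt x+\sqrt{\tau/x})$.
The integral of this difference against $dx/\sqrt\Delta\leq dx/x$ is
$O(m)$. Also $\int_\tau^1dx/\sqrt\Delta=L+O(1)$.

For $x>1$ we have $\sqrt\Delta>r/2$ and
$U\leq m^2r/2-\epsilon^2r^2$. This part contributes at most
$\pi m^2/(2\epsilon)$ to $\pi J_r$. Altogether,
\begin{equation}\label{throat}
\pi J_r(\epsilon,Q)=L\sqrt{[m^2/2-\epsilon^2-Q]_+}+O(m^2/\epsilon)\ .
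\end{equation}

Now take $l=m$, and put $p=\sqrt{m^2+\gamma\hat\epsilon^2}$. From
$\Theta\geq\hat Q-p^2\cot^2\theta$ we get
$\frac12=J_\theta\geq(\hat Q+p^2)^{1/2}-p$. Hence
$\hat Q\leq p+\frac14=O(m)$. Set $b=4\hat\epsilon^2/m^2\in(0,2)$ and
$v=\pi(2n+1)/(mL)$. Then (\ref{BS}) and (\ref{throat}) give
\begin{equation}\label{vb}
v=\sqrt{[2-b-4\hat Q/m^2]_+}+O\big(L^{-1}b^{-1/2}\big)\ .
\end{equation}
The function $[2-v^2]_+$ is nonincreasing and Lipschitz continuous
for $v\geq0$. If $b\geq L^{-2/3}$, applying it to (\ref{vb}) yields
\begin{equation}\label{bv}
b=[2-v^2]_++O(m^{-1}+L^{-2/3})\ .
\end{equation}
If $b<L^{-2/3}$, the monotonicity of $J_r$ shows that $v$ is at least
the right-hand side of (\ref{vb}) evaluated at $b=L^{-2/3}$. Both $b$
and $[2-v^2]_+$ are then $O(m^{-1}+L^{-2/3})$, so (\ref{bv}) holds
again.

Finally, we use (\ref{main}) and
$\Omega_{\text{H}}^2=\frac14+O(\tau^2)$ to obtain
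\begin{equation}\label{law}
\Big(\frac{\mu_{nmm}}{m\Omega_{\text{H}}}\Big)^2
=\max\Big\{1\ ,\ 3-\Big[\frac{\pi(2n+1)}{m\ln\tau}\Big]^2\Big\}
+O\Big(\frac1m+\frac1{|\ln\tau|^{2/3}}\Big)\ .
\end{equation}
This holds uniformly in $n\geq0$, and no relation between $m$ and
$\tau$ is required.

Equation (\ref{law}) shows where the spectrum (\ref{old}) belongs.
Its leading term passes through $\mu=\sqrt2\,m\Omega_{\text{H}}$ at
$n_0=m|\ln\tau|/2\pi-\frac12$. The tangent line at that point is
$\mu=\sqrt2\,m\Omega_{\text{H}}[1-\pi(n-n_0)/(m|\ln\tau|)]$, which
has the form (\ref{old}). The states described in \cite{Hod15} are
thus high overtones, and about $m|\ln\tau|/2\pi$ heavier clouds with
the same $l=m$ lie above them.

\subsection{The order of the error is optimal}

Take $l=m$ large, fix $n$, and let $\tau\to0$. By (\ref{bv}) and
(\ref{main}), both $\hat\epsilon^2$ and $\epsilon^2$ become
$m^2/2+O(m)$, and in particular they exceed $m^2/4$. The right-hand
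side of (\ref{endpoint}) therefore vanishes. Moreover,
$\hat U\leq m^2r/2-\hat\epsilon^2r^2-\hat Q\leq
m^2/2-\hat\epsilon^2-\hat Q$ for $r\geq1$. The last quantity must be
positive, since $J_r>0$, and by (\ref{throat}) it tends to zero. In
the limit, then,
\begin{equation}\label{twolim}
\epsilon^2+Q_{mm}(\epsilon)+\frac14=\frac{m^2}{2}=\hat\epsilon^2+\hat Q_{mm}(\hat\epsilon)\ .
\end{equation}

Put $\vartheta=\theta-\pi/2$. The function $\sqrt{\sin\theta}\,S$ is
the ground state of
$-\partial_\vartheta^2+(m^2-\frac14)\tan^2\vartheta+\epsilon^2\sin^2\vartheta$,
with eigenvalue $Q_{mm}+\frac12$. Up to relative corrections
$O(m^{-2})$, the potential is $p^2\vartheta^2+g\vartheta^4+\dots$,
with $p^2=m^2+\epsilon^2$ and $g=(2m^2-\epsilon^2)/3$. At a
nondegenerate minimum, the perturbation series about the harmonic
oscillator is asymptotic to the eigenvalue as $m\to\infty$
\cite{Simon}. The mean of $\vartheta^4$ is $3/(4p^2)$ in the
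oscillator ground state, and it is $3/(8p^2)$ on the classical orbit
with action $\frac12$. Therefore
\begin{equation}
Q_{mm}+\frac12=p+\frac{3g}{4p^2}+O(m^{-1})\ ,\qquad
\hat Q_{mm}=p+\frac{3g}{8p^2}+O(m^{-1})\ .
\end{equation}
Here $g/p^2\to\frac13$. By (\ref{main}), the values of $p$ at
$\epsilon$ and at $\hat\epsilon$ differ by $O(m^{-1})$. Equation
(\ref{twolim}) now gives
\begin{equation}\label{opt}
\lim_{m\to\infty}\ \lim_{\tau\to0}\ r_+^2\big(\mu_{nmm}^2-\hat\mu_{nmm}^2\big)=\frac18\ .
\end{equation}
The power $m^{-2}$ in (\ref{rel}) therefore cannot be improved.

\section{Effective lengths of the scalar clouds}

In \cite{Hod15} the length of a cloud was measured by the position of
the peak of $r^2R^2$ in the near-horizon region. A fit to values at
$m\leq125$ suggested that $(r_{\text{peak}}-r_+)/(\tau r_+)$ tends to
about $3.14$ for the states (\ref{old}). We now find this limit
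exactly.

Where $U<0$, Eq. (\ref{rad}) shows that $\Delta RR'$ is increasing.
This quantity vanishes at the horizon and at infinity. Hence $|R|$
increases up to the turning point $r_1$ of (\ref{roots}) and
decreases beyond $r_2$, and all its maxima lie between the two. The
inequality $r_1>1/\gamma$ is the no-short-hair bound of
\cite{Hodshort}.

Consider clouds with $l=m\to\infty$, $\tau\to0$ and
$Y\to Y_\infty\in(1,3)$. Such sequences exist by (\ref{law}). They
have $Q=O(m)$, by (\ref{angres}) and the bound on $\hat Q_{mm}$ in
Sec. V\,C. Equation (\ref{U}) then gives
\begin{equation}
\frac{U}{m^2}\ \to\ \frac{3-Y_\infty}{4}-\frac{1}{z+1}\ ,
\end{equation}
uniformly for bounded $z=(r-1)/\tau$. The limit changes sign at
$z_*=(1+Y_\infty)/(3-Y_\infty)$. Fix a small $\eta>0$. Far enough
along the sequence, $r^2R^2$ increases on $[0,z_*-\eta]$. On
$[z_*+\eta,z_*+2\eta]$ the coefficient $W$ tends to $+\infty$, so $R$
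has a zero there by Sturm's theorem. The innermost peak of $r^2R^2$
lies between $z_*-\eta$ and this zero. Therefore
\begin{equation}\label{peak}
\frac{r_{\text{peak}}-r_+}{\tau r_+}\ \to\ \frac{1+Y_\infty}{3-Y_\infty}\ .
\end{equation}
The states (\ref{old}) have $Y_\infty=2$, so their limiting value is
exactly $3$.

The heaviest clouds behave differently. At fixed $\gamma$, $n$ and
$k$, Eqs. (\ref{square}) and (\ref{harm}) give
$r_{1,2}=r_0+O(m^{-1/2})$. All maxima of $|R|$ therefore converge to
$r_0$ as $m\to\infty$. Since
\begin{equation}\label{sqrtT}
r_0-1=\sqrt{2\tau}+O(\tau)\qquad(\tau\to0)\ ,
\end{equation}
the limiting length of these clouds scales as the square root of the
temperature.

\section{Summary and discussion}

We have studied the stationary scalar clouds of rotating subextremal
Kerr black holes, for all spins and all quantum numbers. The results
are as follows.

(1) The squared mass of every cloud differs from the geodesic value
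(\ref{BS}) by less than $\frac{13}{6}r_-^2/r_+^4$ [see Eq.
(\ref{main})]. This determines the entire large-mass spectrum with a
relative error below $13/(3m^2)$. The order of the error is optimal
[see Eq. (\ref{opt})]. We do not claim that the constants are.

(2) At fixed spin, the estimate proves the WKB formula of
\cite{Hod17} [see Eq. (\ref{harm})]. Near extremality it gives the
law (\ref{law}), which covers the whole interval
$1<\mu/m\Omega_{\text{H}}<\sqrt3$. The formula (\ref{old}) of
\cite{Hod15} corresponds to the tangent of this law at the interior
point $\sqrt2$.

(3) For each $(n,l,m)$, the ratio $\mu/m\Omega_{\text{H}}$ increases
strictly with the spin, from $1$ to the value fixed by
(\ref{endpoint}).

(4) The innermost peak of a near-extremal, large-mass cloud with
$l=m$ has the limiting position (\ref{peak}). The heaviest clouds of
a given black hole peak instead at the circular orbit $r_0$.

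All of these statements concern test fields. The comparison in Sec.
IV\,A uses only the fact that a rational potential has a single well
and satisfies the real-zero condition (b). It may therefore also be
useful for other separable fields and black holes.

\end{document}
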